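# Deciding Blackwell approachability of non-convex targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated games with vector payoffs are two-player games in which one player tries to steer the average payoff towards a target set. Blackwell characterized the convex targets for which this is possible. We determine how far an effective characterization can go beyond convexity. Approachability is decidable for unions of two convex polytopes, and undecidable for unions of three. With no bound on the number of polytopes, it is undecidable for one fixed game of dimension six. Weak approachability and excludability are undecidable as well. The reductions build on a scaling technique for constant-rate multi-mode systems.

## I. Introduction

A repeated game with vector payoffs is given by a finite matrix whose entries are vectors. In each round, Eve picks a row and Adam picks a column. A set is *approachable* if Eve can force the average of the selected entries to converge to it.

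Blackwell introduced this notion in 1956 [1]. It has become a basic tool for regret minimization, calibration and games with incomplete information (see [2]). Blackwell gave a necessary and sufficient condition for convex targets, and left the general case open. For a polytope, his condition is a first-order sentence over the reals, so it is decidable. Mannor and Tsitsiklis showed that checking it is NP-hard [3].

Hou [4] and Spinat [5] later proved that a closed set is approachable iff it contains a so-called B-set. This criterion quantifies over all closed subsets of the target and does not provide an algorithm. To our knowledge, decidability was open for unions of polytopes, even for unions of two.

*Contribution.* We settle this problem and find the exact number of polytopes at which decidability is lost.

Our starting point is the work of Blondin, Offtermatt and Sansfaçon-Buchanan [6] on constant-rate multi-mode systems (MMS), where a point moves along vectors chosen from a finite set of *modes*. They show that it is undecidable whether an MMS can remain forever in a union of bounded polytopes, called *zones*. Their construction has two ingredients:

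- Control coordinates travel around a cycle of zones. Each zone forces the mode in use, and tests take place where zones meet.
- The zones are first made closed under scaling, so that a run of any length can be shrunk into a bounded region.

The second ingredient suits approachability, since an average is a scaled sum. However, averaging creates three obstacles. A lone player can keep the average still, so nothing makes a simulation advance. The starting point is forgotten. Errors of sublinear size cost nothing.

We overcome the first obstacle by letting Adam drive the control coordinates, in such a way that he cannot corrupt the data. For the second, we reduce from immortality rather than halting. For the third, we make the forcing argument quantitative.

*Results.* The table gives the resulting picture.

| Target | Approachability | Weak approachability |
|---|---|---|
| one zone | decidable [1] | decidable [1] |
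| two zones | **decidable** (Thm. 6) | open |
| three zones | **$\Pi^0_1$-complete** (Thm. 11) | **$\Pi^0_1$-hard** (Thm. 11) |
| any number of zones, one fixed game | **$\Pi^0_1$-complete** (Thm. 11) | **$\Pi^0_1$-hard** (Thm. 11) |

*I)* We extend Blackwell's characterization to unions of two compact convex sets. For two zones, the new condition can be tested in exponential time.

*II)* We give an explicit $12\times 7$ game of dimension six for which approachability and weak approachability are undecidable. For two copies of this game, excludability is undecidable too.

*III)* We reduce the number of zones to three, at the cost of a game that depends on the instance.

*Further related work.* Vieille [7] analyzed weak approachability through differential games. As Soulaimani, Quincampoix and Sorin [8] related B-sets to viability in such games, a viewpoint that underlies Lemmas 8 and 13.

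Velner [9] proved undecidability for Boolean combinations of mean-payoff objectives. His games are played on graphs and mix upper and lower limits, whereas a repeated matrix game has no states.

Undecidability is also known for piecewise-constant derivatives [10] and for the reach-avoid problem of MMS [11]. Both concern exact trajectories from a given point. Our encoding of tapes by reals is classical [12], and its combination with Hooper's theorem [13] follows Blondel et al. [14].

*Organization.* Section II defines the games. Section III turns Turing machines into geometric objects that we call tracks. Sections IV and V treat decidable and undecidable targets, and Section VI concludes. One routine proof appears in the appendix.

## II. Preliminaries

Let $[a..b]$ denote the integers from $a$ to $b$. We write $\|\cdot\|$ for the Euclidean norm and $\operatorname{dist}$ for the Euclidean distance. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ have their usual meaning. Let $\Delta(I)$ be the set of probability distributions over a finite set $I$.

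A *zone* is a bounded set of the form $\{z : Mz\le b\}$, where $M$ and $b$ have integer entries.

### A. Games with vector payoffs

A *game* is a map $g\colon I\times J\to\mathbb Z^d$, where $I$ and $J$ are the finite action sets of Eve and Adam. We extend $g$ bilinearly to $\Delta(I)\times\Delta(J)$. In each round, the players choose actions simultaneously, possibly at random, knowing all earlier actions. The *position* $z_t$ is the sum of the first $t$ payoffs.

Given a compact target $S$, let $\delta_t=\operatorname{dist}(z_t/t,S)$. Following [1], we say that $S$ is:

- *approachable* if Eve has a strategy such that, for all $\varepsilon>0$, some $T$ satisfies $\Pr(\exists t\ge T:\delta_t\ge\varepsilon)<\varepsilon$ against all strategies of Adam;
- *weakly approachable* if, for all $\varepsilon>0$ and all large enough $T$, Eve has a strategy with $\Pr(\delta_T\ge\varepsilon)<\varepsilon$ against all strategies of Adam;
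- *excludable* if there are $\delta>0$ and a strategy of Adam such that, for all $\varepsilon>0$, some $T$ satisfies $\Pr(\forall t\ge T:\delta_t\ge\delta)>1-\varepsilon$ against all strategies of Eve.

An approachable set is weakly approachable and is not excludable.

### B. B-sets

A nonempty closed set $B$ is a *B-set* if, for every $w\in\mathbb R^d$, there are a point $z\in B$ nearest to $w$ and $p\in\Delta(I)$ such that
$$\langle w-z,\;g(p,q)-z\rangle\le 0\quad\text{for all } q\in\Delta(J).$$

**Theorem 1** ([1], [4], [5]). *A compact set is approachable iff it contains a B-set.*

A compactness argument, given in the appendix, yields an upper bound.

**Proposition 2.** *Approachability of finite unions of zones belongs to $\Pi^0_1$.*

### C. Cones

A *conic zone* is a set $\{z : Mz\le 0\}$ with $M$ an integer matrix. Let $K$ be a finite union of conic zones, and let $c$ be an integer that bounds the norm of all payoffs. The *truncation* $[K]=K\cap[-c,c]^d$ is a union of the same number of zones.

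A point of $K$ nearest to $w$ is the projection of $w$ onto a ray, so its norm is at most $\|w\|$. Since $K$ is closed under scaling, we obtain
$$\operatorname{dist}(z_t/t,[K])=\operatorname{dist}(z_t,K)/t. \tag{1}$$

## III. From Turing machines to tracks

We index the coordinates of $\mathbb R^3$ modulo $3$, and write $e_n$ for the unit vector of coordinate $n\in\mathbb Z$.

A *track* is a sequence $(R_n)_{n\in\mathbb Z}$ of period $6$, where each $R_n\subseteq[0,1/6]^3$ is a nonempty finite union of zones. A *chain* of the track is a sequence $(y_n)_{n\in\mathbb Z}$ such that
$$y_n\in R_n\quad\text{and}\quad y_{n+1}-y_n\in\mathbb R e_{n+2}\qquad\text{for all } n\in\mathbb Z.$$
Thus, a chain overwrites three registers in cyclic order and passes a test after each write.

A Turing machine is *immortal* if it runs forever from some configuration, where both the state and the two-way infinite tape are arbitrary.

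**Theorem 3** (Hooper [13]; see also [15]). *Non-halting of two-counter machines reduces to immortality of Turing machines. Hence, immortality is $\Pi^0_1$-hard.*

**Proposition 4.** *It is $\Pi^0_1$-hard to decide whether a track has a chain.*

*Proof.* We view the tape as two infinite stacks over the alphabet $\Gamma$. An instruction $\iota=(\ell,a,b,\ell',u,v)$, with $a,b\in\Gamma$ and $u,v\in\Gamma^*$, turns $(\ell,a\alpha,b\beta)$ into $(\ell',u\alpha,v\beta)$. We may assume that some instruction starts in a state where some instruction ends, as the machine is otherwise trivially mortal.

Choose rational increasing affine maps $h_a\colon[0,1]\to[0,1]$, for $a\in\Gamma$, with pairwise disjoint images. Choose maps $f_\iota$ in the same way for the instructions. Let $h_{a_1\cdots a_k}=h_{a_1}\circ\cdots\circ h_{a_k}$.

For $\alpha\in\Gamma^\omega$, let $\operatorname{code}(\alpha)$ be the limit of $h_u(0)$ over the prefixes $u$ of $\alpha$. Define $\operatorname{word}\colon[0,1]\to\Gamma^\omega$ by $\operatorname{word}(h_a(x))=a\operatorname{word}(x)$, assigning a fixed word to the points outside the images of the maps $h_a$. We have
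$$\operatorname{code}(u\alpha)=h_u(\operatorname{code}(\alpha)),\qquad \operatorname{word}(h_u(x))=u\operatorname{word}(x).$$

Let $T_0$ and $T_1$ consist, respectively, of all triples
$$\big(f_\kappa(h_a(x)),\;h_b(y),\;f_\iota(h_u(x))\big)\quad\text{and}\quad\big(h_b(y),\;f_\iota(x),\;h_v(y)\big).$$
Here $x,y\in[0,1]$, $\iota=(\ell,a,b,\ell',u,v)$ is an instruction, and $\kappa$ is an instruction that ends in state $\ell$. Both sets are nonempty finite unions of zones. We claim that the machine is immortal iff some sequence $(\xi_n)_{n\in\mathbb Z}$ satisfies
$$(\xi_n,\xi_{n+1},\xi_{n+2})\in T_{n\bmod 2}\quad\text{for all } n. \tag{2}$$

⇒) Consider an infinite run that applies $\iota_t$ to $(\ell_t,\alpha_t,\beta_t)$ at time $t\ge0$. For $t\ge1$, let $\xi_{2t}=f_{\iota_{t-1}}(\operatorname{code}(\alpha_t))$ and $\xi_{2t+1}=\operatorname{code}(\beta_t)$. Then (2) holds for $n\ge2$. As $T_0$ and $T_1$ are compact, a limit point of the even left shifts of this sequence satisfies (2) everywhere.

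⇐) Each $\xi_{2t}$ can be written uniquely as $f_{\iota_{t-1}}(x_t)$. Let $\ell_t$ be the state where $\iota_{t-1}$ ends, let $\alpha_t=\operatorname{word}(x_t)$, and let $\beta_t=\operatorname{word}(\xi_{2t+1})$. By (2) at $n=2t$, instruction $\iota_t$ starts in $\ell_t$ and turns $\alpha_t$ into $\alpha_{t+1}$. By (2) at $n=2t+1$, it turns $\beta_t$ into $\beta_{t+1}$. This is an infinite run.

Finally, let
$$R_n=\{(\xi e_{n-1}+\xi' e_n+\xi'' e_{n+1})/6 : (\xi,\xi',\xi'')\in T_{n\bmod 2}\}.$$
Consecutive points $y_n$ and $y_{n+1}$ of a chain agree on coordinates $n$ and $n+1$. So the chains of this track correspond exactly to the solutions of (2). ∎

An *$\eta$-chain of length $L$* is a sequence $y_m,\dots,y_{m+L}$ with $y_n\in R_n$, in which $y_n$ and $y_{n+1}$ differ by at most $\eta$ on each of the coordinates $n$ and $n+1$.

**Lemma 5.** *If a track has no chain, then there are $L\ge1$ and $\eta\in(0,1]$ such that it has no $\eta$-chain of length $L$.*

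*Proof.* Otherwise, take a $(1/k)$-chain of length $2k$ for each $k\ge1$. Shift its indices by a multiple of $6$ so that the middle index lies in $[0..5]$. By compactness, a subsequence converges at every index. The limit is a chain. ∎

## IV. Decidable targets

The goal of this section is the following theorem.

**Theorem 6.** *Approachability of a union of two zones is decidable in exponential time.*

Fix a game and compact convex sets $C_1$ and $C_2$. Let
$$D=C_1\cap C_2,\qquad P(q)=\{g(p,q):p\in\Delta(I)\},\qquad U=\{q\in\Delta(J):P(q)\cap D=\emptyset\}.$$

When Adam keeps playing $q$, the average payoff drifts towards the polytope $P(q)$. If Eve cannot settle in her current convex set, then she must cross to the other one through $D$. We first describe the points from which she can reach $D$.

### A. Shadows

The *shadow* of $q$ is the set
$$\operatorname{Sh}(q)=\{z\in\mathbb R^d:\operatorname{conv}(\{z\}\cup P(q))\cap D\neq\emptyset\}.$$
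Note that $D\subseteq\operatorname{Sh}(q)$.

**Lemma 7.** *The set $\{(z,q):z\in\operatorname{Sh}(q)\}$ is closed. If $q\in U$, then $\operatorname{Sh}(q)$ is convex and disjoint from $P(q)$.*

*Proof.* We have $z\in\operatorname{Sh}(q)$ iff $\lambda z+(1-\lambda)g(p,q)\in D$ for some $(\lambda,p)$ in the compact set $[0,1]\times\Delta(I)$. This gives closedness.

Let $q\in U$. Disjointness follows from the convexity of $P(q)$. Moreover, $\lambda=0$ is impossible, so
$$\operatorname{Sh}(q)=\bigcup_{t\ge0}\big((1+t)D-tP(q)\big).$$
Since $D$ and $P(q)$ are convex, a convex combination of points with parameters $t$ and $t'$ is a point whose parameter is the same combination of $t$ and $t'$. ∎

**Lemma 8.** *Let $B\subseteq C_1\cup C_2$ be a B-set and let $q\in\Delta(J)$. The following hold:*

1. *$P(q)\cap B\ne\emptyset$;*
2. *if some $z\in B\cap C_i$ lies outside $\operatorname{Sh}(q)$, then $P(q)\cap B\cap C_i\neq\emptyset$.*

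*Proof.* Let $z\in B$ and $N\ge1$. Let $X=\operatorname{conv}(\{z\}\cup P(q))$, and let $c$ be the diameter of $B\cup P(q)$. We define points $w_N,w_{N+1},\dots$ of $X$, starting from $w_N=z$. Given $w_n$, let $\pi_n\in B$ and $p_n$ be provided by the definition of B-sets, and let
$$w_{n+1}=\frac{n\,w_n+g(p_n,q)}{n+1}.$$
We have
$$(n+1)^2\operatorname{dist}(w_{n+1},B)^2\le\|n(w_n-\pi_n)+g(p_n,q)-\pi_n\|^2\le n^2\operatorname{dist}(w_n,B)^2+c^2.$$
Hence, $\operatorname{dist}(w_n,B)\le c/\sqrt n$. We also have $\operatorname{dist}(w_n,P(q))\le cN/n$ and $\|w_{n+1}-w_n\|\le c/N$. So every limit point of the sequence lies in $P(q)\cap B$, which proves Item 1.

Now suppose that $z\in C_i\setminus\operatorname{Sh}(q)$. Then $X\cap D=\emptyset$, so the compact sets $X_1=X\cap C_1$ and $X_2=X\cap C_2$ are disjoint. Choose $\delta>0$ smaller than a third of their distance, taken to be infinite if one is empty.

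By compactness, any point of $X$ that is close enough to $B$ lies within $\delta$ of $X_1\cup X_2$. For large $N$, this applies to every $w_n$, and all steps are shorter than $\delta$. The sequence starts in $X_i$, so it remains within $\delta$ of $X_i$. Its limit points belong to $P(q)\cap B\subseteq X_1\cup X_2$, and hence to $X_i$. ∎

### B. A characterization for two convex sets

For $V\subseteq U$ and $i\in\{1,2\}$, let
$$C_i[V]=C_i\cap\bigcap_{q\in U\setminus V}\operatorname{Sh}(q).$$
We say that $V$ is *$i$-stable* if it is a union of connected components of $U$, and $P(q)\cap C_i[V]\neq\emptyset$ for every $q\in V$.

**Theorem 9.** *The set $C_1\cup C_2$ is approachable iff $U=V_1\cup V_2$ for some $1$-stable set $V_1$ and some $2$-stable set $V_2$.*

*Proof.* ⇒) By Theorem 1, there is a B-set $B\subseteq C_1\cup C_2$. Let
$$V_i=\{q\in U:P(q)\cap B\cap C_i\neq\emptyset\}.$$
Lemma 8(1) gives $U=V_1\cup V_2$. Lemma 8(2) gives $B\cap C_i\subseteq C_i[V_i]$, so $P(q)$ meets $C_i[V_i]$ for every $q\in V_i$.

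It remains to show that $V_i$ is both closed and open in $U$. Closedness follows from compactness. If $V_i$ is not open, then some $q\in V_i$ is a limit of points $q_n\in U\setminus V_i$. Pick $z\in P(q)\cap B\cap C_i$. We have $z\in\operatorname{Sh}(q_n)$ for all $n$, and so $z\in\operatorname{Sh}(q)$ by Lemma 7. This contradicts the disjointness of $\operatorname{Sh}(q)$ and $P(q)$.

⇐) Let $B_i=C_i[V_i]$ and $B=B_1\cup B_2$. By Lemma 7, each $B_i$ is compact and convex, and it contains $D$. Every $P(q)$ meets $B$, so $B$ is nonempty.

We claim that, for all $z\in B$ and $q\in\Delta(J)$, some $v\in P(q)$ satisfies $z+t(v-z)\in B$ for all small $t>0$. Let $z\in B_i$.

- If $q\notin U$ or $q\in V_i$, then $P(q)$ meets $B_i$. Any $v\in P(q)\cap B_i$ works by convexity.
- If $q\in U\setminus V_i$ and $z\in D$, then $z\in B_{3-i}$ and $q\in V_{3-i}$. The first case applies.
- If $q\in U\setminus V_i$ and $z\notin D$, then $z\in\operatorname{Sh}(q)$. So a segment from $z$ to some $v\in P(q)$ meets $D$ at a point $z'\neq z$. Its part from $z$ to $z'$ lies in $B_i$.

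Now let $z\in B$ be nearest to a point $w$. By the claim, for each $q$ there is $p$ with $\langle w-z,g(p,q)-z\rangle\le0$. By the minimax theorem, a single $p$ works for all $q$. Thus $B$ is a B-set, and Theorem 1 applies. ∎

For $C_1=C_2$, the condition amounts to $U=\emptyset$, which is Blackwell's criterion.

**Example 10.** Let the payoff be the sum of a vector from $\{(1,1),(-1,-1)\}$, chosen by Eve, and a vector from $\{(1,-1),(-1,1)\}$, chosen by Adam. Let $C_1=[0,2]\times\{0\}$ and $C_2=\{0\}\times[0,2]$. We identify $q$ with the number $\theta\in[-1,1]$ such that Adam contributes $(\theta,-\theta)$ on average.

The components of $U$ are $\{\theta>0\}$ and $\{\theta<0\}$. For $\theta>0>\theta'$, the segment from $(2\theta,0)\in P(\theta)\cap C_1$ to $(2\theta',0)\in P(\theta')$ contains the origin. So the first component is $1$-stable, and by symmetry the second is $2$-stable. The union is approachable, although neither $C_1$ nor $C_2$ is.

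If Eve's vector $(-1,-1)$ is replaced by $(0,0)$, then every $P(q)$ still meets the target. However, no nonempty set is stable, so the target is no longer approachable. ∎

### C. Testing the characterization

We use the following facts from [16, Chs. 14 and 16]. Consider first-order formulas over the reals with polynomially many variables and a bounded number of quantifier blocks. Suppose that the number, degrees and bit sizes of their polynomials are at most exponential. In exponential time, one can eliminate the quantifiers of such a formula and describe each connected component of the set it defines. The resulting formulas obey bounds of the same kind.

*Proof of Theorem 6.* The set $U$ is defined by such a formula, so we can compute its components. There are at most exponentially many.

For each $i$, start from $V=U$. While some component of $V$ contains a point $q$ with $P(q)\cap C_i[V]=\emptyset$, remove that component. Each test is a sentence of the above kind.

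The final set is $i$-stable. Since $C_i[V]$ grows with $V$, no component of an $i$-stable set is ever removed. So the final set is the largest $i$-stable set. By Theorem 9, it suffices to check whether the two final sets cover $U$. ∎

## V. Undecidable targets

We now show that Theorem 6 cannot be extended to more zones.

**Theorem 11.** *The following hold:*

1. *For a fixed game of dimension six and finite unions of zones, approachability is $\Pi^0_1$-complete and weak approachability is $\Pi^0_1$-hard.*
2. *The same is true for unions of three zones, when the game is part of the input.*
3. *For a fixed game of dimension twelve, excludability of finite unions of zones is $\Sigma^0_1$-hard.*

### A. From tracks to games

We write points of $\mathbb R^6$ as $(x,y)$, with *control part* $x\in\mathbb R^3$ and *data part* $y\in\mathbb R^3$. Let $r_n=(-1)^ne_n$. Then $r_{n+3}=-r_n$, and any three consecutive vectors $r_n,r_{n+1},r_{n+2}$ form an orthonormal basis.

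The game $G$ is defined as follows.

- Eve has the twelve modes $A=\{(\pm4e_i,\pm4e_i):i\in[0..2]\}$, with independent signs.
- Adam has the six modes $b_k=(-r_k+r_{k+1}+4r_{k+2},\,0)$, indexed modulo $6$, and an action *pause*.
- The payoff of $a\in A$ against $b_k$ is $a+b_k$. Against *pause*, it is $0$.

Every payoff has norm at most $10$, and its control part has $1$-norm at most $10$.

Given a track, let
$$K=\{\lambda(r_n,u)+\mu(r_{n+1},u') : n\in\mathbb Z,\ \lambda,\mu\ge0,\ u\in R_n,\ u'\in R_{n+1}\}.$$
This is a computable finite union of conic zones: there is one for each $n\in[0..5]$, each zone of $R_n$ and each zone of $R_{n+1}$.

Informally, the control parts of $K$ form six quadrants glued into a cycle. In the quadrant spanned by $r_n$ and $r_{n+1}$, mode $b_n$ moves the control part towards $r_{n+1}$ and also pushes it out of the quadrant. Eve needs her full speed to cancel this push, and can then write only to data coordinate $n+2$. At the next corner, $K$ tests the data. Every other mode of Adam either retraces this motion or leaves Eve enough speed to protect the data.

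**Proposition 12.** *The following hold in $G$:*

1. *If the track has a chain, then Eve has a deterministic strategy that ensures $\operatorname{dist}(z_t,K)\le10\sqrt t$ for all $t$.*
2. *Otherwise, there are $\varepsilon>0$ and integers $c,N_0\ge1$ with the following property. For all integers $N\ge N_0$, from any position $(x,y)$ with $\|x\|_1\le N$, Adam can force a position at distance more than $\varepsilon N$ from $K$ within $cN$ rounds. His strategy is deterministic and never pauses.*

The next two subsections prove the two items.

### B. Eve's strategy

Suppose that the track has a chain. For a chain $(y_n)$, let $c_n=(r_n,y_n)$. Let $B\subseteq K$ be the set of all points $\lambda c_n+\mu c_{n+1}$, over all chains, all $n\in\mathbb Z$ and all $\lambda,\mu\ge0$.

The set $B$ is closed. Indeed, we may assume $n\in[0..5]$ by periodicity, the chains form a compact set in the product topology, and $\lambda+\mu$ is the $1$-norm of the control part.

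**Lemma 13.** *For all $z\in B$ and all $k$, there is $v\in b_k+\operatorname{conv}(A)$ such that $z+tv\in B$ for all small $t>0$.*

*Proof.* Fix a chain that witnesses $z\in B$. Let $(\alpha,\beta,\gamma)$ be the coordinates of the control part of $b_k$ in the basis $(r_n,r_{n+1},r_{n+2})$:

| $k-n \bmod 6$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $\alpha$ | −1 | −4 | −1 | 1 | 4 | 1 |
| $\beta$ | 1 | −1 | −4 | −1 | 1 | 4 |
| $\gamma$ | 4 | 1 | −1 | −4 | −1 | 1 |

Let $v_{n,k}=\alpha c_n+\beta c_{n+1}$. We first check that, for all $n$ and $k$,
$$v_{n,k}-b_k=(-\gamma r_{n+2},\ \alpha y_n+\beta y_{n+1})\in\operatorname{conv}(A).$$

If $|\gamma|=4$, then this vector is $\pm(-4r_{n+2},\,y_{n+1}-y_n)$. It lies between two modes of $A$, since $y_{n+1}-y_n$ is a multiple of $e_{n+2}$ of norm at most $1/6$.

If $|\gamma|=1$, then its $1$-norm is at most $1+5/2$, as points of a chain have $1$-norm at most $1/2$. This suffices, because $\operatorname{conv}(A)$ contains every vector of $1$-norm at most $4$.

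We now distinguish three cases.

*Case $z=\lambda c_n+\mu c_{n+1}$ with $\lambda,\mu>0$.* Take $v=v_{n,k}$.

*Case $z=\lambda c_n$ with $\lambda>0$.* If $\beta>0$, take $v=v_{n,k}$. If $\gamma<0$, take $v=v_{n-1,k}$, which equals $-\gamma c_{n-1}+\alpha c_n$. Only $k\equiv n+1$ remains, and we take $v=-4c_n$. Then $v-b_k=(r_{n+1}-r_{n+2},-4y_n)$ has $1$-norm at most $4$.

*Case $z=0$.* Take $v=v_{k+1,k}=c_{k+1}+4c_{k+2}$. ∎

*Proof of Proposition 12(1).* We use Blackwell's projection strategy [1]. At position $z_t$, Eve picks a nearest point $\pi\in B$ and plays a mode $a\in A$ that minimizes $\langle z_t-\pi,a\rangle$.

For each $k$, let $v$ be given by Lemma 13 at $\pi$. Since $\pi$ is nearest to $z_t$, we have
$$\langle z_t-\pi,\,a+b_k\rangle\le\langle z_t-\pi,\,v\rangle\le0.$$
Hence, whatever Adam plays, including *pause*,
$$\operatorname{dist}(z_{t+1},B)^2\le\|z_{t+1}-\pi\|^2\le\operatorname{dist}(z_t,B)^2+100.$$
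The claim follows from $z_0=0\in B\subseteq K$. ∎

### C. Adam's strategy

The vectors $r_n$ and $r_{n+2}$ are not neighbors in the cycle $r_0,\dots,r_5$. Thus, every $(x,y)\in K$ satisfies
$$\min(\langle x,r_n\rangle,\langle x,r_{n+2}\rangle)\le0. \tag{3}$$
This inequality forces most of Eve's moves.

**Lemma 14.** *Let $E\ge4$ and $\lambda,\mu\in\mathbb N$. Suppose that Adam plays $b_n$ for $\lambda$ rounds, from a position whose control part $x$ satisfies $\|x-\lambda r_n-\mu r_{n+1}\|_\infty\le E$. If all positions along the way are within distance $E$ of $K$, then:*

1. *the final control part $x'$ satisfies $\|x'-(\lambda+\mu)r_{n+1}\|_\infty\le50E$;*
2. *data coordinates $n$ and $n+1$ each change by at most $24E$.*

*Proof.* Call a round *faulty* if the control part of Eve's mode is not $-4r_{n+2}$. Let $f(t)$ count the faulty rounds among the first $t$, and let $x_t$ be the control part after $t$ rounds. We have
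$$\langle x_t,r_{n+2}\rangle\ge4f(t)-E,\qquad\langle x_t,r_n\rangle\ge\lambda-t-4f(t)-E.$$
By (3), one of these two inner products is at most $E$.

We claim that $f(\lambda)\le6E$. This is clear if $f(\lambda)\le E/2$. Otherwise, let $t$ be minimal with $f(t)>E/2$, so that $f(t)\le E/2+1$. The first inner product exceeds $E$. So the second is at most $E$, which gives $\lambda-t\le2E+4f(t)\le4E+4$. Hence,
$$f(\lambda)\le f(t)+\lambda-t\le 9E/2+5\le6E.$$

A non-faulty round adds $r_{n+1}-r_n$ to the control part and leaves data coordinates $n$ and $n+1$ unchanged. A faulty round deviates from this by at most $8$ on each control coordinate, and by at most $4$ on each of these data coordinates. Both items follow. ∎

*Proof of Proposition 12(2).* Let $L$ and $\eta$ be given by Lemma 5. Let
$$\varepsilon=\frac{\eta}{20\cdot50^{L+1}},\qquad c=13(L+1),\qquad N_0=\lceil2/\varepsilon\rceil.$$
For $N\ge N_0$, let $E_i=2\cdot50^i\varepsilon N$ and $E=E_{L+1}=\eta N/10$. Note that $E_0\ge4$. We describe a strategy that lasts at most $cN$ rounds. Towards a contradiction, suppose that all positions remain within $\varepsilon N$ of $K$.

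*Leaving the origin.* Adam first plays $b_0$ for $N$ rounds. Each round increases $\langle x,-r_0+r_1+r_2\rangle$ by at least $6-4=2$. So the resulting control part satisfies $N\le\|x\|_1\le11N$.

By rounding the coefficients of a nearest point of $K$, we find $n$ and $\lambda,\mu\in\mathbb N$ such that
$$\|x-\lambda r_n-\mu r_{n+1}\|_\infty\le\varepsilon N+1\le E_0.$$
The integer $\rho=\lambda+\mu$ is within $3E_0$ of $\|x\|_1$. Hence, $N/2\le\rho\le12N$.

*Turning around the cycle.* Adam plays $b_n$ for $\lambda$ rounds, and then each of $b_{n+1},\dots,b_{n+L}$ for $\rho$ rounds. The total duration is at most $N+(L+1)\rho\le cN$.

For $m\in[n+1..n+L+1]$, let $(x^m,y^m)$ be the position after the phase of $b_{m-1}$. We apply Lemma 14 to the successive phases, with $E_0,\dots,E_L$. This gives $\|x^m-\rho r_m\|_\infty\le E$. It also shows that $y^m$ and $y^{m+1}$ differ by at most $E$ on coordinates $m$ and $m+1$.

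*Extracting an $\eta$-chain.* Consider a point of $K$ nearest to $(x^m,y^m)$. Its control part is within $2E<\rho$ of $\rho r_m$ on each coordinate, so it has a positive inner product with $r_m$. The point therefore has the form
$$\sigma(r_m,u_m)+\sigma'(r_{m\pm1},u'),$$
where $u_m\in R_m$, $u'\in R_{m\pm1}$, $|\sigma-\rho|\le2E$ and $0\le\sigma'\le2E$. It follows that
$$\|y^m-\rho u_m\|_\infty\le\varepsilon N+4E/6\le2E.$$

Thus, $u_m$ and $u_{m+1}$ differ by at most $5E/\rho\le\eta$ on coordinates $m$ and $m+1$. So $u_{n+1},\dots,u_{n+L+1}$ is an $\eta$-chain of length $L$, a contradiction. ∎

### D. From many zones to three

To reduce the number of zones, we express membership in $K$ by clauses with two alternatives each. Adam may select one clause after seeing the position.

**Proposition 15.** *Given a track, one can compute a game $G'$ and a union $K'$ of three conic zones such that:*

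1. *if the track has a chain, then $[K']$ is approachable;*
2. *otherwise, $[K']$ is not weakly approachable.*

*Proof.* Write $K=\bigcup_{i=1}^m\{z:M_iz\le0\}$. Let $\varphi_i(z)$ be the maximum of $0$ and the entries of $M_iz$, and let $\psi_i=\min(\varphi_1,\dots,\varphi_i)$. These functions are positively homogeneous, and we can compute a common integer Lipschitz constant $\Lambda\ge1$ for them. The function $\psi_m$ vanishes exactly on $K$. Let $W=10\Lambda$.

*Definition of $G'$.* Positions have the form $(z,u,h,s)\in\mathbb R^6\times\mathbb R^m\times\mathbb R\times\mathbb R^{m+1}$. Eve chooses a pair $(a,w)\in A\times\{-W,W\}^m$. Adam chooses either a mode $b_k$ or a *query* $i\in[1..m+1]$.

- Mode $b_k$ yields the payoff $(a+b_k,\,w,\,1,\,0)$.
- Query $i$ increments $s_i$ and changes nothing else.

*Definition of $K'$.* The clauses are given by the functions
$$\alpha_1=\beta_1=\varphi_1(z)-u_1,\qquad\alpha_{m+1}=\beta_{m+1}=u_m,$$
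$$\alpha_i=\varphi_i(z)-u_i,\qquad\beta_i=u_{i-1}-u_i\qquad\text{for } i\in[2..m].$$
Let $\sigma=s_1+\dots+s_{m+1}$. The set $K'$ is the union of
$$K'_0=\{\sigma\le2h\},\qquad K'_1=\{\forall i:\alpha_i\le2W(\sigma-s_i)\},\qquad K'_2=\{\forall i:\beta_i\le2W(\sigma-s_i)\}.$$
These are conic zones, since each $\alpha_i$ and each $\beta_i$ is a maximum of linear forms.

*Item 1.* Eve chooses $a$ by Proposition 12(1), treating queries as pauses. She chooses $w_i=W$ if $u_i\le\psi_i(z)$, and $w_i=-W$ otherwise. A round changes $\psi_i(z)$ by at most $W$, so $|u_i-\psi_i(z)|\le2W$ holds at all times. After $t\ge1$ rounds, we also have $\psi_m(z)\le W\sqrt t$. Consequently,
$$\min(\alpha_i,\beta_i)\le4W\sqrt t\quad\text{for all } i\in[1..m+1]. \tag{4}$$

Suppose that the position lies outside $K'_0$, and let $i$ maximize $s_i$. For $j\neq i$, we have $\sigma-s_j\ge\sigma/2>h$. Every reachable position satisfies $\alpha_j,\beta_j\le2Wh$. So the constraints of index $j\ne i$ hold in both $K'_1$ and $K'_2$.

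By (4), one of the two constraints of index $i$ fails by at most $4W\sqrt t$. Adding $2\sqrt t$ to every coordinate of $s$ therefore yields a point of $K'$. Thus, the position is always within $O(\sqrt t)$ of $K'$, and $[K']$ is approachable by (1).

*Item 2.* Let $\varepsilon$ and $c$ be given by Proposition 12(2). By compactness, there is $\delta>0$ such that $\psi_m(z)\ge\delta$ whenever $\|z\|\le10c$ and $\operatorname{dist}(z,K)\ge\varepsilon$.

Given a large horizon $T$, let $N=\lfloor T/(4c)\rfloor$. After some number $h\le cN\le T/4$ of rounds, Adam obtains $\operatorname{dist}(z,K)>\varepsilon N$. By scaling, $\psi_m(z)\ge\delta N$.

Let $\theta$ be the maximum of $0$ and the values $\min(\alpha_i,\beta_i)$ at this position. By induction, $\psi_i(z)\le u_i+i\theta$ for all $i\in[1..m]$. As $u_m\le\theta$, we get $\psi_m(z)\le(m+1)\theta$. Hence, some index $i$ satisfies
$$\min(\alpha_i,\beta_i)\ge\delta N/(m+1).$$

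Adam plays query $i$ in all remaining rounds. At time $T$, we have $\sigma-2h\ge T/4$ and $\sigma-s_i=0$. Each of the three conic zones thus has a defining linear inequality that fails by $\Omega(T)$, whatever Eve has played. By (1), the average payoff at time $T$ is bounded away from $[K']$. ∎

### E. Undecidability

*Proof of Theorem 11.* The upper bounds follow from Proposition 2. For the lower bounds, we reduce from the problem of Proposition 4.

*Item 1.* Consider the target $[K]$ in $G$. If the track has a chain, then $[K]$ is approachable by Proposition 12(1) and (1).

Otherwise, given a large horizon $T$, Adam applies Proposition 12(2) with $N=\lfloor T/c\rfloor$ and then pauses. This ensures $\delta_T\ge\varepsilon/(2c)$. So $[K]$ is not weakly approachable, and hence not approachable.

*Item 2.* This follows from Proposition 15.

*Item 3.* Let the players play two copies of $G$ in parallel, with target $[K\times K]$. If the track has a chain, then Eve uses her strategy in both copies. The target is then approachable, and hence not excludable.

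Otherwise, let $t_i=(1+10c)^iN_0$. Adam pauses until time $t_0$. From $t_i$ to $t_{i+1}$, he applies Proposition 12(2) with $N=10t_i$ in copy $i\bmod2$, and pauses in that copy once he has succeeded. He pauses in the other copy throughout this interval.

From $t_{i+1}$ to $t_{i+2}$, copy $i\bmod2$ is frozen at distance more than $10\varepsilon t_i$ from $K$. Therefore, $\delta_t\ge10\varepsilon/(1+10c)^2$ for all $t\ge t_1$, and the target is excludable. ∎

## VI. Conclusion

We have shown that Blackwell approachability is decidable for unions of two polytopes and $\Pi^0_1$-complete for unions of three or more. In particular, the criterion of Hou and Spinat cannot be replaced by an effective one. All strategies in our reductions are deterministic and succeed against every sequence of opposing actions. So the lower bounds persist if randomization is forbidden, or if either player moves first in each round.

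Several questions remain open. We do not know whether weak approachability is decidable for two zones, or whether approachability is decidable in dimensions two to five. The exact complexity of approachability for two zones is also unknown.

## Appendix: Missing proof of Section II

*Proof of Proposition 2.* Let $S$ be the target, and let the integer $c$ bound the norms of all payoffs and all points of $S$. Call a nonempty finite set $F\subseteq S$ *$m$-good* if, for every $w$ with $\|w\|\le m$, there are $z\in F$ and $p\in\Delta(I)$ such that
$$\|w-z\|\le\operatorname{dist}(w,F)+1/m\quad\text{and}\quad\langle w-z,\,g(p,j)-z\rangle\le1/m\ \text{ for all } j\in J.$$

Cover $[-c,c]^d$ by a computable number $N_m$ of cubes of diameter at most $1/(m(m+3c))$. We claim that $S$ contains a B-set iff, for every $m\ge1$, it contains an $m$-good set with at most $N_m$ points.

⇒) Let $B\subseteq S$ be a B-set. Form $F$ by picking one point of $B$ from each cube that meets $B$. Given $w$, take the point and the mixed action from the definition of B-sets, and replace the point by the representative of its cube. Both the distance to $w$ and the inner products change by at most $1/m$. Since $\operatorname{dist}(w,B)\le\operatorname{dist}(w,F)$, the set $F$ is $m$-good.

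⇐) Choose an $m$-good set for each $m$. A subsequence converges in the Hausdorff metric to a nonempty compact set $B\subseteq S$. Fix $w$. Along a further subsequence, the witnesses $(z,p)$ for $w$ converge. Their limit satisfies the B-set condition at $w$.

For each $m$, the existence of an $m$-good set with at most $N_m$ points is a first-order sentence over the reals, and so it is decidable. By Theorem 1, approachability belongs to $\Pi^0_1$. ∎
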